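\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\smt}{\mathrm{smt}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\lca}{\mathrm{lca}}

\title{Euclidean Steiner Minimal Trees Can Be Found in\\ Single-Exponential Time in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner minimal tree of $n$ points in a Euclidean space is a shortest network connecting them. In 1992, Smith showed that in the plane such a tree can be computed exactly in $2^{O(n)}$ time. In dimension three and higher, the best worst-case bound has remained $2^{O(n\log n)}$, the cost of trying all tree topologies.

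We give a deterministic exact algorithm whose running time, in every fixed dimension, is $2^{O(n)}$ times a polynomial in the input length. More generally, the bound is $2^{O(dn)}$ for point sets of doubling dimension $d$, whatever the dimension of the ambient space. The algorithm is based on lankiness, a property that Le and Than introduced to find separators in spanners. We show that every point can rank the other points, once and for all, so that most edges of \emph{every} lanky graph have small rank. It follows that the topology of a Steiner minimal tree can be described by $O(dn)$ bits.

We also obtain two subexponential algorithms. For $D\ge2$ fixed, a $(1+\eps)$-approximation in $\R^D$ can be found in $(n/\eps)^{O(n^{1-1/D})}$ time. For points in the plane with polynomially bounded integer coordinates, an exact solution can be found in $2^{O(\sqrt n\log n)}$ time on a real RAM.
\end{abstract}

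\tableofcontents

\section{Introduction}

A \emph{Steiner minimal tree} (SMT) of a set $P$ of $n$ points in $\R^D$ is a connected straight-line graph of minimum total length whose vertex set contains $P$. The points of $P$ are called \emph{terminals}. The other vertices, called \emph{Steiner points}, may be placed anywhere in the space. The first finite algorithm for the plane is due to Melzak~\cite{Mel61}. Gilbert and Pollak~\cite{GP68} developed the basic theory in all dimensions, and Garey, Graham and Johnson~\cite{GGJ77} proved that the problem is NP-hard.

The \emph{topology} of a tree is the underlying abstract tree, in which the terminals keep their names and the Steiner points have neither names nor positions. Once the topology is known, placing the Steiner points is a convex optimization problem. The difficulty is thus to find the right topology. Trying all of them takes $2^{\Theta(n\log n)}$ steps, since there are already $(2n-5)!!$ topologies in which the terminals are leaves and the Steiner points have degree three.

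Smith~\cite{Smi92} proved that in the plane an SMT can be found exactly in $2^{O(n)}$ time on a real RAM, and a $(1+\eps)$-approximation in $(n/\eps)^{O(\sqrt n)}$ time. For $D\ge3$, he gave a branch-and-bound search over all topologies. This search has been refined several times~\cite{FA08,FBWZ14}; see the survey of Fampa, Lee and Maculan~\cite{FLM16}. To our knowledge, no worst-case bound of $2^{o(n\log n)}$ has been proved even for $D=3$.

Related problems have much faster algorithms. The traveling salesman problem and the rectilinear Steiner tree problem can be solved in subexponential time in every fixed dimension~\cite{SW98,BBKK18}. For Steiner trees in graphs there is the algorithm of Dreyfus and Wagner~\cite{DW71}, and a recent subexponential algorithm of Hajiaghayi and Mittal~\cite{HM26}. In all these problems, the vertices of the solution come from a small set that is known in advance. In contrast, the position of a Euclidean Steiner point can depend on all terminals and on the whole topology, and in $\R^3$ it need not be expressible by radicals~\cite{RTW02}. One can run the Dreyfus--Wagner algorithm on a fine grid, which gives a $(1+\eps)$-approximation in $3^n(n/\eps)^{O(D)}$ time, or use an approximation scheme~\cite{Aro98,KNW25}. Both approaches take time at least exponential in the number of correct bits, and the known separation bounds for the lengths of two topologies require exponentially many bits. This leaves the following question.

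\begin{question}\label{ques:exact}
Can an SMT of $n$ points in $\R^D$ be computed exactly in $2^{O(n)}$ time for every fixed $D\ge3$?
\end{question}

Le and Than~\cite{LT22} overcame a similar gap between the plane and higher dimensions in a different setting, that of separators for greedy spanners. Their idea is to replace planarity by a property that they call lankiness: every ball cuts only a few edges that are longer than its radius. They verify this property by exchange arguments, and derive separators from it using only packing bounds. Exchange arguments are also available for SMTs. However, we need to identify an unknown tree on an unknown vertex set, and we can only afford a constant number of bits per edge.

\begin{question}\label{ques:bits}
Can the edges of a lanky graph be specified by $O(1)$ bits each on average? Can this be done for an SMT without specifying the positions of its Steiner points?
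\end{question}

\subsection{Our Contributions}

We first recall the criterion of Le and Than. A ball \emph{cuts} an edge if it contains exactly one endpoint of the edge.

\begin{definition}[$\tau$-Lanky~\cite{LT22}]\label{def:lanky}
A graph whose vertices are points of a metric space is \emph{$\tau$-lanky} if, for all $r\ge0$, no ball of radius $r$ around a vertex cuts more than $\tau$ edges of length at least $r$.
\end{definition}

Our first result says that all lanky graphs on a point set draw most of their edges from the same short candidate lists. A \emph{ranking} of $P$ gives each $p\in P$ an ordering of $P\setminus\{p\}$, and $\rank_p(q)\ge1$ denotes the position of $q$ in this ordering.

\begin{theorem}\label{thm:rank}
Let $P$ be an $n$-point metric space of doubling dimension at most $d$. In polynomial time, one can compute a ranking of $P$ with the following property. For every $\tau$, every $\tau$-lanky graph $G$ on $P$ and every $s\ge1$, there are at most $14\cdot20^d\,\tau n/s$ ordered pairs $(p,q)$ with $pq\in E(G)$ and $\rank_p(q)>s^3$.
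\end{theorem}

Ranking by distance does not have this property. The path through the points $3,3^2,\dots,3^n$ on a line is $2$-lanky, but $3^{i+1}$ is only the $i$-th nearest neighbor of $3^i$.

To eliminate the Steiner points, we walk around the SMT and record only the terminals. We show that the pairs of consecutive terminals that are at most $t$ edges apart form a $(2t)^{O(d)}$-lanky graph on $P$. Since consecutive terminals are $O(1)$ edges apart on average, Theorem~\ref{thm:rank} then answers Question~\ref{ques:bits}. In the statements below, the coordinates of the terminals are $L$-bit integers, $d\geq1$ is a given upper bound on the doubling dimension of $P$, and $D$ is arbitrary unless stated otherwise. One can always take $d=O(D)$.

\begin{theorem}\label{thm:list}
Given $P\subset\R^D$, one can enumerate $2^{O(dn)}$ topologies that include the topology of every SMT of $P$. The enumeration takes $2^{O(dn)}(DL)^{O(1)}$ time and polynomial space.
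\end{theorem}

The list cannot be subexponential, as the $2\times k$ grid with $k$ even has $2^{\Omega(k)}$ SMTs~\cite{CG78}. The base must also grow with the dimension. Indeed, permuting the $n$ vertices of a regular simplex turns one SMT into $n!/2^{O(n)}$ SMTs with different topologies.

Let $\smt(P)$ be the length of an SMT. Call a topology \emph{optimal} if some placement of its Steiner points has length $\smt(P)$. We show that a topology can be evaluated using $O(n)$ real variables, regardless of $D$. This gives our main result, which answers Question~\ref{ques:exact}.

\begin{theorem}\label{thm:exact}
Given $P\subset\R^D$, a deterministic algorithm computes an optimal topology, and $\smt(P)$ as a real algebraic number, using $2^{O(dn)}(DL)^{O(1)}$ bit operations. In particular, the running time is $2^{O(n)}L^{O(1)}$ in every fixed dimension.
\end{theorem}

Theorem~\ref{thm:exact} improves on exhaustive search whenever $d=o(\log n)$. The constant in the exponent is large, and we do not claim that the algorithm is practical.

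Finally, we apply the separator theorem of Le and Than. Item (1) below extends Smith's planar approximation bound to every fixed dimension. Item (2) improves his exact bound when the coordinates have $o(\sqrt n)$ bits.

\begin{theorem}\label{thm:subexp}
Let $D\ge2$ be fixed and let $P\subset\R^D$.
\begin{enumerate}
\item[(1)] For $\eps\in(0,1)$, a tree of length at most $(1+\eps)\smt(P)$ connecting $P$ can be found in $(n/\eps)^{O(n^{1-1/D})}L^{O(1)}$ time.
\item[(2)] If $P\subseteq\{-U,\dots,U\}^2$, then an SMT of $P$ can be found in $(nU)^{O(\sqrt n)}$ time on a real RAM with square roots.
\end{enumerate}
\end{theorem}

The model in Item (2) is the one used for exact Euclidean TSP~\cite{BBKK18}; we need it only to compare sums of square roots. The earlier subexponential exact algorithms that we know of require the terminals to be in special position, for example nearly convex position~\cite{DHK23}.

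\subsection{Algorithmic Implications}

Given a topology, the ellipsoid method~\cite{GLS88} places the Steiner points to within an additive $2^{-b}$ of the best length in $(nDLb)^{O(1)}$ time. Applying it to each topology of Theorem~\ref{thm:list} gives a tree of length at most $\smt(P)+2^{-b}$ in $2^{O(dn)}(DLb)^{O(1)}$ time and polynomial space. The running time is thus polynomial in the number of correct bits.

The bound of Theorem~\ref{thm:exact} also holds for the Euclidean Steiner forest problem, where only given pairs of terminals must be connected. Each component of an optimal forest is an SMT of its terminals. We therefore solve all $2^n$ subsets of $P$ and find the best partition by the usual $3^n$-step dynamic program. Partial solutions are compared by Lemma~\ref{lm:evaluate}, which is stated for forests.

For planar inputs of $N=nL$ bits, the better of Theorem~\ref{thm:exact} and Theorem~\ref{thm:subexp}(2) takes $2^{O(N^{2/3})}$ time on a real RAM, because $nU=2^{O(L)}$ and $\min\{n,L\sqrt n\}\le N^{2/3}$. A comparable bound in terms of $n$ alone is unlikely. Rubinstein, Thomas and Wormald~\cite{RTW97} reduce Subset Sum to the planar problem using linearly many terminals. Hence time $2^{n^{\gamma}}L^{O(1)}$ with $\gamma<1$ would refute the weak form of the Exponential Time Hypothesis stated in~\cite{Bar26}. None of our theorems depends on such a hypothesis.

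\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$, and logarithms are to base $2$. We write $|pq|$ for the distance between $p$ and $q$, and $\ball(x,r)$ for the closed ball of radius $r$ around $x$.

\begin{definition}[Doubling Dimension]
A metric space has \emph{doubling dimension at most $d$} if every bounded subset can be partitioned into at most $2^d$ parts, each of at most half its diameter.
\end{definition}

This agrees with the definition by balls up to a constant factor, and it is inherited by subsets. The doubling dimension of $\R^D$ is $O(D)$. Halving $\lfloor\log(R/r)\rfloor+1$ times gives the packing bound.

\begin{lemma}\label{lm:packing}
In a space of doubling dimension at most $d$, and for $0<r\le R$, a set of diameter at most $R$ can be partitioned into at most $(2R/r)^d$ parts of diameter less than $r$.
\end{lemma}

Our graphs are finite, so it suffices to check Definition~\ref{def:lanky} for $r>0$. We use lankiness in the following form.

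\begin{observation}\label{obs:touch}
Let $G$ be a $\tau$-lanky graph in a space of doubling dimension at most $d$, and let $c\ge1$ and $r>0$. At most $(4c)^d\tau$ edges of length at least $r$ have an endpoint in a given set of diameter at most $cr$.
\end{observation}
\begin{proof}
Partition the vertices in the set into at most $(4c)^d$ parts of diameter less than $r/2$. Each part lies in a ball of radius less than $r/2$ around one of its vertices. This ball cuts every edge of length at least $r$ with an endpoint in the part.
\end{proof}

We regard an SMT as a tree whose vertices are distinct points and in which Steiner points of degree two are suppressed. The next two facts are classical.

\begin{fact}[\cite{GP68}]\label{fact:basic}
Every finite $P\subset\R^D$ has an SMT. Every SMT lies in the convex hull of $P$, has maximum degree at most three, and has at most $n-2$ Steiner points. At each Steiner point there are three edges, and their unit direction vectors sum to zero; thus they meet at angles of $120^\circ$.
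\end{fact}

\begin{fact}\label{fact:bottleneck}
Let $a,b$ be points on an SMT $T$, not necessarily vertices. If a segment lies on the path of $T$ from $a$ to $b$ and within a single edge, then its length is at most $|ab|$.
\end{fact}

Fact~\ref{fact:bottleneck} holds because replacing the segment by $ab$ leaves the network connected.

\section{Short Candidate Lists for Lanky Graphs}\label{sec:rank}

In this section we prove Theorem~\ref{thm:rank}. We construct $O(n)$ balls, called hubs, such that any two points lie in a common hub whose radius is comparable to their distance. This step is a variant of the standard size analysis of well-separated pair decompositions~\cite{CK95,HPM06}. A point $p$ then names $q$ by naming a hub and the position of $q$ in it. Lankiness will imply that both numbers are usually small.

Fix $p_0\in P$ and define nets $N_i$ for $i\in\Z$ as follows. If $2^i$ exceeds the diameter of $P$, let $N_i=\{p_0\}$. Otherwise, let $N_i\supseteq N_{i+1}$ be a maximal subset of $P$ with pairwise distances at least $2^i$. Every point of $P$ is at distance less than $2^i$ from $N_i$.

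\begin{definition}[Hub]
A \emph{hub} of \emph{level} $i$ is a pair $(z,i)$ with $z\in N_i\setminus N_{i+3}$. It \emph{contains} the points of $P\cap\ball(z,5\cdot2^i)$.
\end{definition}

Since the nets are nested, there are at most $3n$ hubs.

\begin{lemma}\label{lm:home}
If $2^{i+1}\le|pq|<2^{i+2}$, then some hub of level $i$ contains both $p$ and $q$.
\end{lemma}
\begin{proof}
Choose $z,z'\in N_i$ with $|pz|,|qz'|<2^i$. Then $0<|zz'|<6\cdot2^i<2^{i+3}$, so at least one of $z,z'$ is not in $N_{i+3}$. Both $p$ and $q$ are within distance $5\cdot2^i$ of that point.
\end{proof}

For each unordered pair $\{p,q\}$, fix such a hub and call it $\home(p,q)$. We form two kinds of lists, breaking ties arbitrarily.
\begin{itemize}
\item Each point $p$ lists the hubs containing it by nondecreasing level. Let $\idx(p,h)\ge1$ be the position of the hub $h$ in this list.
\item Each hub $h$ lists the points $q$ that it contains by nondecreasing $\idx(q,h)$. Let $\pos(h,q)\ge1$ be the position of $q$ in this list.
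\end{itemize}
The point $p$ ranks the other points $q$ by nondecreasing value of
\[
\kappa(p,q)=\max\Bigl\{\idx(p,h),\ \sqrt{\pos(h,q)}\Bigr\},\qquad\text{where } h=\home(p,q).
\]
The ranking depends only on $P$ and can be computed in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Given $p$, the numbers $\idx(p,h)$ and $\pos(h,q)$ determine $q$. Hence at most $s^3$ points $q$ satisfy $\kappa(p,q)\le s$, and all of them have $\rank_p(q)\le s^3$. Call an ordered pair $(p,q)$ with $pq\in E(G)$ an \emph{arc}. It suffices to count the arcs with $\kappa(p,q)>s$.

Charge each arc $(p,q)$ to every hub in the list of $p$ up to and including $\home(p,q)$. If the arc is charged to a hub $(z,j)$, then $p\in\ball(z,5\cdot2^j)$. Moreover $|pq|\ge2^{j+1}$, because the level of $\home(p,q)$ is at least $j$. By Observation~\ref{obs:touch} with $r=2^{j+1}$ and $c=5$, each hub is charged by at most $K=2\cdot20^d\tau$ arcs. Therefore
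\[
\sum_{\text{arcs }(p,q)}\idx\bigl(p,\home(p,q)\bigr)\le3Kn.
\]
So at most $3Kn/s$ arcs have $\idx(p,\home(p,q))>s$. By symmetry, at most $3Kn/s$ arcs have $\idx(q,\home(p,q))>s$.

Consider any other arc with $\kappa(p,q)>s$, and let $h$ be its home. Then $\pos(h,q)>s^2$ and $\idx(q,h)\le s$. By the order of the list of $h$, more than $s^2$ points $q'$ satisfy $\idx(q',h)\le s$. In total there are at most $sn$ pairs $(q',h')$ with $\idx(q',h')\le s$, so there are at most $n/s$ such hubs $h$. Each of them is the home of at most $K$ arcs. Altogether, at most $7Kn/s=14\cdot20^d\tau n/s$ arcs have $\kappa(p,q)>s$.
\end{proof}

\section{Exact Steiner Minimal Trees in Euclidean Spaces}\label{sec:exact}

Throughout this section, $T$ is an SMT of a set $P\subset\R^D$ of doubling dimension at most $d$. In Section~\ref{subsec:tour} we derive lanky graphs on $P$ from $T$. We prove Theorem~\ref{thm:list} in Section~\ref{subsec:list} and Theorem~\ref{thm:exact} in Section~\ref{subsec:evaluate}. The packing bound is applied only to terminals, so all constants are independent of $D$.

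\subsection{Lankiness of the Walk Around the Tree}\label{subsec:tour}

Let $W$ be a depth-first traversal of $T$ from $p_0$. It is a closed walk that uses every edge once in each direction. Cut $W$ at every visit to a terminal, and call the pieces \emph{steps}. The walk turns back only at leaves, and all leaves are terminals. Hence each step is a path of $T$ between two distinct terminals. The \emph{size} of a step is its number of edges, and its \emph{span} is the distance between its ends.

By Fact~\ref{fact:basic}, the sizes sum to at most $4n$. Distinct steps have distinct ordered pairs of ends, since they share no directed edge. For an integer $t\ge1$, let $G_t$ be the graph on $P$ that joins the two ends of each step of size at most $t$.

\begin{lemma}\label{lm:tourLanky}
$G_t$ is $(20t)^{3d}$-lanky.
\end{lemma}

We first bound the number of steps at a single scale.

\begin{lemma}\label{lm:oneScale}
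Let $X\subseteq P$ have diameter at most $6\rho$, where $\rho>0$. At most $(12t)^{2d}$ steps of size at most $t$ and span at least $\rho$ have both ends in $X$.
\end{lemma}
\begin{proof}
Delete from $T$ all edges of length at least $\rho/t$. Partition $X$ into at most $(12t)^d$ parts of diameter less than $\rho/t$. By Fact~\ref{fact:bottleneck}, the path between two terminals of the same part contains no deleted edge. Thus $X$ meets at most $(12t)^d$ components of the remaining forest.

Each step in question contains a deleted edge, so it leads from one of these components to a different one. Since $T$ is a tree, two steps with the same ordered pair of components would use the same deleted edge in the same direction. Hence each ordered pair accounts for at most one step.
\end{proof}

Summing Lemma~\ref{lm:oneScale} over all scales would lose the logarithm of the spread of $P$, as happens for greedy spanners in doubling metrics~\cite{LT22}. We avoid this loss by a robust form of the $120^\circ$ condition.

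\begin{lemma}\label{lm:jump}
Let $x\in\R^D$ and $\rho>0$. At most three edges $ab$ of $T$ satisfy $|xa|\le\rho$ and $|xb|\ge512\rho$.
\end{lemma}
\begin{proof}
Translate and scale so that $x=0$ and $512\rho=1$. Suppose that $a_ib_i$, $1\le i\le4$, are such edges, and let $y_i$ be a point of $a_ib_i$ with $\|y_i\|=1$. Since $\|y_1+\dots+y_4\|^2\ge0$, two of these points, say $y_1$ and $y_2$, satisfy $\langle y_1,y_2\rangle\ge-1/3$. The unit vector $u$ in direction $y_1+y_2$ has $\langle u,y_i\rangle\ge1/\sqrt3$ for $i=1,2$. The three segments from $u/10$ to $0$, $y_1$ and $y_2$ therefore have total length at most
\[
0.1+2\sqrt{1.01-0.2/\sqrt3}<1.992.
\]
Remove the segments $a_1y_1$ and $a_2y_2$ from $T$. Add the three segments above, and join $a_1$ and $a_2$ to $0$. The network stays connected, and its length changes by at most
\[
1.992+2\rho-2(1-\rho)=\tfrac{1}{128}-0.008<0.
\]
This contradicts the minimality of $T$.
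\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:tourLanky}]
Fix a ball $\ball(x,r)$ with $r>0$. We count the steps of size at most $t$ and span at least $r$ that have an end in this ball.

Let $\rho=2^jr$ with $0\le j\le18t$. If the span of such a step is in $[\rho,2\rho)$, then both its ends are in $\ball(x,3\rho)$. By Lemma~\ref{lm:oneScale}, these ranges together account for at most $(18t+1)(12t)^{2d}$ steps.

Let $k$ be the number of remaining steps. Each has span at least $2^{18t+1}r$, so its other end is at distance at least $512^{2t}r$ from $x$. Consider the $2t$ disjoint open shells
\[
\{y:\ 512^jr<|xy|<512^{j+1}r\},\qquad 0\le j<2t.
\]
A remaining step has fewer than $t$ inner vertices, so at least $t$ shells contain none of its vertices. For each such shell, some edge of the step jumps over the shell. By Lemma~\ref{lm:jump}, at most three edges jump over a given shell, and each edge belongs to at most two steps. Hence $kt\le6\cdot2t$, that is, $k\le12$.

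The total is at most $(18t+1)(12t)^{2d}+12\le(20t)^{3d}$, as $d\ge1$.
\end{proof}

\subsection{Listing the Topologies}\label{subsec:list}

Fix the ranking of Theorem~\ref{thm:rank}. The \emph{rank} of a step from $p$ to $q$ is $\rank_p(q)$.

\begin{lemma}\label{lm:entropy}
The logarithms of the ranks of all steps sum to $O(dn)$.
\end{lemma}
\begin{proof}
Let $a\ge0$ be an integer and $t=2^a$. At most $4n/t$ steps have size more than $t$. The other steps give distinct ordered pairs that are adjacent in $G_t$. Apply Theorem~\ref{thm:rank} to $G_t$ with $\tau=(20t)^{3d}$ and $s=(20t)^{5d}$. Since $s\ge14\cdot20^d\tau t$, at most $n/t$ of these steps have rank more than $s^3$. Also $\log s^3\le75d(a+1)$.

Thus, for every $a\ge0$, at most $5n/2^a$ steps have a rank whose logarithm exceeds $75d(a+1)$. There are at most $4n$ steps, so the sum is at most
\[
75d\Bigl(4n+\sum_{a\ge0}\frac{5n}{2^a}\Bigr)=O(dn).\qedhere
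\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We encode the topology of $T$ by three strings.
\begin{enumerate}
\item[(1)] For each move of $W$, one bit says whether it goes to a new child or back to the parent.
\item[(2)] For each vertex, in order of first visit, one bit says whether it is a terminal.
\item[(3)] For each step in order, we write its rank $j$ in a prefix-free code of at most $2\log j+1$ bits.
\end{enumerate}
The first two strings determine the unnamed tree, the walk $W$ and its division into steps. The walk starts at $p_0$, and the last terminal of a step is determined by its first terminal and its rank. So the third string determines the names of all terminals. By Lemma~\ref{lm:entropy}, the whole encoding, with delimiters, has at most $cdn$ bits for an absolute constant $c$.

The algorithm computes the ranking and decodes every string of at most $cdn$ bits. It outputs the result if this is a tree with at most $2n$ vertices in which the marked vertices are named bijectively by $P$. Each string takes polynomial time and space.
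\end{proof}

\subsection{Evaluating a Topology Exactly}\label{subsec:evaluate}

It remains to compare the listed topologies exactly. We represent a real algebraic number by an integer polynomial and an isolating interval. Two such numbers can be compared in time polynomial in the size of their representations. We use the following special case of quantifier elimination.

\begin{theorem}[\cite{Ren92,BPR96}]\label{thm:qe}
Let $f\in\Z[y_1,\dots,y_k,\lambda]$ have constant degree and coefficients of at most $\beta$ bits. Using $2^{O(k)}\beta^{O(1)}$ bit operations, one can describe the set $\{\lambda\in\R:\exists y\in\R^k,\ f(y,\lambda)=0\}$ by sign conditions on $2^{O(k)}$ integer polynomials in $\lambda$, each of degree $2^{O(k)}$ and with coefficients of $2^{O(k)}\beta$ bits.
\end{theorem}

Taking the coordinates of the Steiner points as variables would give $k=O(Dn)$, which suffices for fixed $D$. To remove $D$ from the exponent, we use the fact that each Steiner point is a weighted average of its neighbors, which also underlies Smith's numerical iteration~\cite{Smi92}. We combine it with the standard product formula for hitting probabilities on a tree.

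Let $F$ be a forest topology, with each component rooted arbitrarily. A terminal $p$ is \emph{visible} from a Steiner point $v$ if $F$ has a path from $v$ to $p$ with no other terminal. A placement $(x_v)$ of the vertices, with $x_p=p$ for terminals, is \emph{factored} if there are reals $A_v,B_v,C_v$, for $v\in V(F)$, such that every Steiner point $v$ satisfies
\begin{equation}\label{eq:factored}
x_v=\sum_{p\text{ visible from }v}A_v\,B_p\,C_{\lca(v,p)}\cdot p .
\end{equation}
Here $\lca$ denotes the lowest common ancestor. Let $\ell(F)$ be the infimum of the lengths of the factored placements of $F$.

\begin{lemma}\label{lm:factored}
Every SMT is a factored placement of its topology, for any choice of root.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:basic}, each Steiner point $v$ satisfies $\sum_{u}(x_u-x_v)/\|x_u-x_v\|=0$, where $u$ ranges over its neighbors. So $x_v$ is a convex combination of these $x_u$ with positive weights. Use the weights as transition probabilities of a random walk that stops on reaching a terminal. The position of the walk is a bounded martingale, and the walk stops with probability one. Hence
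\[
x_v=\sum_{p\text{ visible from }v}\Pr[\text{the walk from $v$ stops at $p$}]\cdot p .
\]
For a Steiner point $u$ and a neighbor $w$, let $g(u,w)>0$ be the probability that the walk from $u$ ever visits $w$. If $u$ is a terminal, put $g(u,w)=1$. To reach $p$, the walk from $v$ must visit the vertices of the tree path to $p$ in order. By the strong Markov property, the probability above is the product of $g$ along this path.

Let $A_v$ be the product of $g$ along the path from $v$ up to the root, and $B_v$ the product along the path from the root down to $v$. If $c=\lca(v,p)$, then the product from $v$ to $p$ equals $(A_v/A_c)(B_p/B_c)$. Setting $C_c=1/(A_cB_c)$ gives~\eqref{eq:factored}.
\end{proof}

\begin{lemma}\label{lm:evaluate}
For a forest topology $F$ with at most $2n$ vertices, $\ell(F)$ can be computed as a real algebraic number using $2^{O(n)}(DL)^{O(1)}$ bit operations.
\end{lemma}
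\begin{proof}
Introduce a variable $z_e$ for each edge $e$ and one more variable $z_0$. Substitute~\eqref{eq:factored} into
\[
f=\sum_{e=uv\in E(F)}\bigl(z_e^4-\|x_u-x_v\|^2\bigr)^2+\Bigl(z_0^2+\sum_{e\in E(F)}z_e^2-\lambda\Bigr)^2 .
\]
This is a polynomial of degree at most $12$ in $\lambda$ and the $O(n)$ variables $A,B,C,z$. It can be expanded in polynomial time, and its coefficients have $O(L+\log(nD))$ bits.

The equation $f=0$ says that each $z_e^2$ is the length of $e$ and that the total length is $\lambda-z_0^2$. So the values of $\lambda$ for which $f$ has a real zero form a ray with infimum $\ell(F)$. Apply Theorem~\ref{thm:qe}. The infimum is a root of one of the nonzero polynomials in the resulting description. We find it by isolating all their real roots and testing the sign conditions between consecutive roots. This takes time polynomial in the size of the description.
\end{proof}

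\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Compute $\ell(F)$ for every topology $F$ listed by Theorem~\ref{thm:list}, and return one with the least value, together with this value. The running time follows from Lemma~\ref{lm:evaluate}.

Every placement of a listed topology connects $P$, so $\ell(F)\ge\smt(P)$. The topology of an SMT is listed, and it attains equality by Lemma~\ref{lm:factored}. Hence the returned topology has placements of length arbitrarily close to $\smt(P)$. Its minimum length over all placements is attained, by compactness, so it is optimal.
\end{proof}

\section{Subexponential Algorithms from Separators}\label{sec:subexp}

In this section we prove Theorem~\ref{thm:subexp}. The dimension $D\ge2$ is now fixed, and hidden constants may depend on it. The plan of guessing where an optimal tree crosses a separator is due to Smith~\cite{Smi92} and Smith and Wormald~\cite{SW98}. We carry it out using the following theorem.

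\begin{theorem}[Le and Than~\cite{LT22}]\label{thm:LT}
There is a constant $c<1$ such that every $k$-vertex subgraph of a $\tau$-lanky graph in $\R^D$ has a set of $O(\tau k^{1-1/D})$ vertices whose removal leaves components of at most $ck$ vertices. Moreover, the greedy $3/2$-spanner of any point set in $\R^D$ is $O(1)$-lanky.
\end{theorem}

\subsection{Sweeping an Unknown Tree}

Let $T$ be an SMT of $P$, and let $M$ be a minimum spanning tree of $P$. We separate $T$ and $M$ simultaneously. The algorithm knows $M$, so a few edges of $M$ suffice to tell it which terminals lie on each side of a cut.

\begin{lemma}\label{lm:order}
The vertices of $T$ have an ordering $v_1,\dots,v_m$ with $v_m=p_0$ such that every prefix is left by $O(n^{1-1/D})$ edges of $T\cup M$.
\end{lemma}
\begin{proof}
We first show that $T\cup M$ is $O(1)$-lanky. Fix any ball $\ball(x,r)$ with $r>0$. On each edge of $T$ of length at least $r$ that the ball cuts, mark the point at distance $r/2$ from the endpoint in the ball. A marked point is at distance at least $r/2$ from both ends of its edge. By Fact~\ref{fact:bottleneck}, the marked points are pairwise at least $r/2$ apart. They lie in $\ball(x,3r/2)$, so there are $O(1)$ of them. With suitable tie-breaking, $M$ is a subgraph of the greedy spanner~\cite{ADDJS93}. By Theorem~\ref{thm:LT} and Observation~\ref{obs:touch}, the ball also cuts only $O(1)$ edges of $M$ of length at least $r$.

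Taking $r=0$ in Definition~\ref{def:lanky} shows that $T\cup M$ has bounded degree. Remove a separator given by Theorem~\ref{thm:LT}, order each component recursively, concatenate these orderings, and append the separator. An edge that leaves a prefix is incident to the separator or lies in the one component that the prefix splits. Hence the number of such edges is $\sum_{j\ge0}O((c^jm)^{1-1/D})=O(n^{1-1/D})$. Moving $p_0$ to the end changes this number by $O(1)$.
\end{proof}

\begin{lemma}\label{lm:dp}
Given a finite set $Q\subset\R^D$ with $P\subseteq Q$, one can find in $|Q|^{O(n^{1-1/D})}$ time on a real RAM a tree connecting $P$ with the following property. For every SMT $T$ and every map $\phi:V(T)\to Q$ that fixes the terminals, its length is at most $\sum_{uv\in E(T)}|\phi(u)\phi(v)|$.
\end{lemma}
\begin{proof}
Let $w=O(n^{1-1/D})$ be the bound of Lemma~\ref{lm:order}. A \emph{state} is a pair $(S,\mathcal B)$. Here $S\subseteq P\setminus\{p_0\}$ is left by at most $w$ edges of $M$, and $\mathcal B$ is a family of nonempty subsets of $Q$, called \emph{blocks}, of total size at most $w$. The set $S$ is determined by the edges of $M$ that leave it. So there are $|Q|^{O(w)}$ states, and we can list them.

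A graph on $Q$ \emph{realizes} $(S,\mathcal B)$ if each block lies in one of its components and each terminal of $S$ is connected to some block. For a set $Y$ of at most three edges on $Q$, let $\Gamma$ consist of $Y$ and a clique on each block of $\mathcal B$. We allow a transition from $(S,\mathcal B)$ to $(S',\mathcal B')$, with cost equal to the length of $Y$, if
\begin{enumerate}
\item[(a)] each block of $\mathcal B'$ lies in one component of $\Gamma$, and
\item[(b)] each block of $\mathcal B$ and each terminal of $S'\setminus S$ is connected in $\Gamma$ to a block of $\mathcal B'$.
\end{enumerate}
If $X$ realizes the first state, then $X\cup Y$ realizes the second. The algorithm finds a cheapest sequence of transitions from $(\emptyset,\emptyset)$ to $(P\setminus\{p_0\},\{\{p_0\}\})$. The union of its sets $Y$ connects $P$, and we return a subtree of this union that contains $P$.

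It remains to exhibit a cheap sequence. Order $V(T)$ as in Lemma~\ref{lm:order}, and let $V_j=\{v_1,\dots,v_j\}$ for $0\le j<m$. Let $T_j$ be the forest formed by the edges of $T$ with an endpoint in $V_j$. Since $T$ is connected, each component $C$ of $T_j$ has a vertex outside $V_j$. Let $\mathcal B_j$ consist of the sets $\phi(V(C)\setminus V_j)$, and let $S_j=P\cap V_j$. By Lemma~\ref{lm:order}, $(S_j,\mathcal B_j)$ is a state. It is the initial state for $j=0$ and the final state for $j=m-1$.

For the transition from $j-1$ to $j$, let $Y$ be the image under $\phi$ of the edges from $v_j$ to later vertices. If two vertices outside $V_{j-1}$ are connected in $T_j$, then their images are connected in $\Gamma$. This gives (a). It also gives (b), since every component of $T_j$ yields a block of $\mathcal B_j$. Each edge of $T$ is paid for in only one transition, so the cost is at most the claimed sum.
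\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}(1)]
Let $\Delta\le\smt(P)$ be the longest side of the bounding box of $P$. Let $Q$ consist of $P$ and a grid of $O(n/\eps)^D$ points that comes within $\eps\Delta/(8n)$ of every point of the box. Let $\phi$ move each Steiner point of an SMT to a nearest grid point. There are fewer than $2n$ edges, so the length grows by at most $\eps\Delta/2$. Now apply Lemma~\ref{lm:dp}. To avoid real arithmetic, round all distances up to rationals with error at most $\eps\Delta/(4n)$. This adds at most another $\eps\Delta/2$.
\end{proof}

\subsection{Integer Points in the Plane}

In the plane, no rounding is needed. Melzak's construction~\cite{Mel61} locates each Steiner point using three auxiliary points, obtained by repeatedly erecting equilateral triangles. There are exponentially many ways to perform the construction, but for small integer inputs there are only polynomially many outcomes.

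\begin{lemma}\label{lm:melzak}
If $P\subseteq\{-U,\dots,U\}^2$, then in $(nU)^{O(1)}$ time one can compute a set of at most $(2nU+1)^{12}$ points that contains every Steiner point of every SMT of $P$.
\end{lemma}
\begin{proof}
Identify the plane with $\mathbb C$ and let $\omega=e^{\pi i/3}$, so that $\omega+\bar\omega=1$. Let $v$ be a Steiner point, $vw$ an edge, and $u$ the unit vector from $v$ towards $w$. The \emph{branch} of $(v,w)$ is the union of the paths from $v$ through $w$ to the terminals visible from $v$. Let $\lambda$ be its total length, and define $E(v,w)=v+\lambda u$.

We claim that $E(v,w)=\sum_p\zeta_p\,p$, where $p$ ranges over the terminals of the branch and each $\zeta_p$ is a sixth root of unity. If $w$ is a terminal, then $E(v,w)=w$. Otherwise, by Fact~\ref{fact:basic}, the other edges $ww_1$ and $ww_2$ at $w$ have directions $u\omega$ and $u\bar\omega$. If their branches have lengths $\lambda_1$ and $\lambda_2$, then
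\[
\bar\omega E(w,w_1)+\omega E(w,w_2)=(\bar\omega+\omega)w+(\lambda_1+\lambda_2)u=E(v,w).
\]
The two branches have disjoint terminal sets, so the claim follows by induction.

The sixth roots of unity are $\pm1$, $\pm\omega$ and $\pm(1-\omega)$. Hence $E(v,w)$ belongs to
\[
\Lambda=\bigl\{(a+bi)+(a'+b'i)\,\omega:\ a,b,a',b'\in\{-nU,\dots,nU\}\bigr\}.
\]
For the three neighbors $w$ of $v$, the points $E(v,w)$ are distinct from $v$ and lie on three rays from $v$ at angles of $120^\circ$. So $v$ is their Fermat point, the unique point that minimizes the sum of the distances to them. We output the Fermat points of all triples from $\Lambda$. Each is found with $O(1)$ arithmetic operations and square roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}(2)]
Let $Q$ be the union of $P$ and the set of Lemma~\ref{lm:melzak}. Taking $\phi$ to be the identity in Lemma~\ref{lm:dp}, we obtain a tree of length at most $\smt(P)$ in $(nU)^{O(\sqrt n)}$ time.
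\end{proof}

\end{document}
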